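# Short proofs of the log-Minkowski inequality for zonoids and of the reverse-to-forward principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the log-Minkowski inequality for a zonoid and an arbitrary origin-symmetric convex body, including all equality cases. The proof is an induction from dimension one. Each step uses Jensen's inequality once and Minkowski's first inequality once. A similar construction shows in a few lines that Xi's reverse log-Brunn–Minkowski inequality is equivalent to the log-Brunn–Minkowski inequality and has the same equality cases. Neither proof uses an extremal problem, a spectral estimate or regularity theory.

## 1. Introduction

Let $\mathcal K_e^n$ be the class of origin-symmetric convex bodies in $\mathbb R^n$ with nonempty interior. We write $|K|$ for the volume of $K$, $h_K$ for its support function, $S_K$ for its surface area measure, and $dV_K=\frac1n h_K\,dS_K$ for its cone-volume measure.

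Two bodies $K,L\in\mathcal K_e^n$ have *dilated direct summands* if
$$K=C_1+\dots+C_m,\qquad L=c_1C_1+\dots+c_mC_m,$$
where $\mathbb R^n=E_1\oplus\dots\oplus E_m$, each $C_j$ is an origin-symmetric convex body in $E_j$, and each $c_j>0$. The case $m=1$ is allowed.

We reprove the two main theorems of Xi [11]. The first is [11, Theorem 4.4].

**Theorem A.** *Let $K\in\mathcal K_e^n$ be a zonoid and let $L\in\mathcal K_e^n$. Then*
$$\int_{S^{n-1}}\log\frac{h_L}{h_K}\,dV_K\ \ge\ \frac{|K|}{n}\log\frac{|L|}{|K|},\tag{LM}$$
*with equality if and only if $K$ and $L$ have dilated direct summands.*

To state the second, let $K_0,K_1\in\mathcal K_e^n$ and $t\in(0,1)$, and put
$$K_t=\{x:\ x\cdot v\le h_{K_0}(v)^{1-t}h_{K_1}(v)^t\ \text{ for all }v\in S^{n-1}\}.$$
Write $dS_{K_i}=\varphi_i\,d\mu$ for a common dominating measure $\mu$. The *log-Blaschke combination* $\widetilde K_t\in\mathcal K_e^n$ is the body with surface area measure $\varphi_0^{1-t}\varphi_1^t\,d\mu$. This measure does not depend on the choice of $\mu$. If it is concentrated on a great subsphere, there is no such body, and we set $|\widetilde K_t|=0$.

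The following "reverse-to-forward principle" contains [11, Theorem 2.6 and Corollary 2.7].

**Theorem B.** *Fix $n\ge2$ and $t\in(0,1)$. The following are equivalent:*

- (i) $|K_t|\ge|K_0|^{1-t}|K_1|^t$ *for all* $K_0,K_1\in\mathcal K_e^n$;
- (ii) $|\widetilde K_t|\le|K_0|^{1-t}|K_1|^t$ *for all* $K_0,K_1\in\mathcal K_e^n$;
- (iii) $|\widetilde K_t|\le|K_t|$ *for all* $K_0,K_1\in\mathcal K_e^n$.

*If they hold, the three inequalities are equalities for exactly the same pairs $(K_0,K_1)$.*

### Previous work

Böröczky, Lutwak, Yang and Zhang [3] conjectured the log-Brunn–Minkowski inequality (i) and proved it in the plane. They showed that the conjecture is equivalent to (LM) for all symmetric pairs.

Van Handel [5] first proved (LM) for zonoids, without the equality cases. He established a spectral gap for the Hilbert–Brunn–Minkowski operator studied by Kolesnikov and Milman [6], and then applied a local-to-global theorem from [9].

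Xi [11] found the simplest earlier proof that I know, and settled the equality cases. He minimizes $\int\log h_L\,dV_K$ over bodies $L$ of fixed volume. The existence of a minimizer and its Euler–Lagrange equation are taken from the solution of the even logarithmic Minkowski problem [4]. His induction starts from a separate proof in the plane, and his equality analysis needs a further "lemma of relations". His proof of Theorem B uses the same minimizer, a variation formula for $|\widetilde K_t|$, and the equivalence from [3]. He reports that E. Milman noticed the equivalence of the inequalities independently, using the local-to-global principle.

In 2026, an OpenAI preprint [10] proved (i) in all dimensions. Liu, Sun and Xiong [7] extended (i) and (LM) to centered bodies and characterized equality. These results are much more general than Theorem A. Their proofs use moment measures, Monge–Ampère regularity and a tensor estimate. We use none of them.

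### What is new

Theorems A and B are known; the contribution is their proofs. In each, Xi's minimizer is replaced by an explicitly specified body.

For Theorem A, multiply each generating segment of $K$ by the ratio of the volumes of the projections of $K$ and $L$ along that segment. This gives a zonoid $Z$. Jensen's inequality bounds $|Z|$ from below, Minkowski's inequality bounds it from above, and the two bounds close the induction. The plane needs no separate treatment. In the equality case $L$ is a dilate of $Z$, and the summands can be read off from one basis.

For Theorem B, we use the body with surface area measure $(h_K/h_L)\,dS_K$. This gives (ii)$\Rightarrow$(i) directly, without differentiating and without passing through (LM).

Several ingredients have precedents. Induction through projections along the generators is used in [5] and [11]. Ball [1] applied Minkowski's inequality to a zonotope weighted by reciprocals of projection volumes, in order to generalize the Loomis–Whitney inequality. Applying Jensen's inequality to a determinant expansion is the mechanism of the Ball–Barthe lemma and its equality analysis [2, 8]. The point here is that sampling generators with density proportional to $|\det|$ gives exactly the weights that occur in the induction.

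## 2. Classical facts

Throughout this section $n\ge2$. All quoted facts are in Schneider's book [12].

**Minkowski's first inequality** [12, Theorem 7.2.1]. For convex bodies $A,B$, let
$$V_1(A,B)=V(A,\dots,A,B)=\frac1n\int h_B\,dS_A,$$
where $V$ denotes mixed volume. Then $V_1(A,A)=|A|$ and
$$V_1(A,B)^n\ge|A|^{n-1}|B|.\tag{1}$$
For $A,B\in\mathcal K_e^n$, equality holds if and only if $A$ and $B$ are dilates.

**Zonoids** [12, §§3.5, 5.3]. A body $K\in\mathcal K_e^n$ is a zonoid if
$$h_K(v)=\frac12\int_{S^{n-1}}|u\cdot v|\,d\rho(u)$$
for a finite even measure $\rho\ge0$, called its *generating measure*. The support of $\rho$ spans $\mathbb R^n$.

For a unit vector $u$ and a convex body $A$, let $A_u$ be the orthogonal projection of $A$ onto $u^\perp$. Both $|A_u|$ and $S_{A_u}$ are computed within $u^\perp$. The standard volume formulas for a zonoid and its projections are
$$
\begin{aligned}
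|K|&=\frac1{n!}\int|\det(u_1,\dots,u_n)|\,d\rho(u_1)\cdots d\rho(u_n),\\
|K_u|&=\frac1{(n-1)!}\int|\det(u,u_2,\dots,u_n)|\,d\rho(u_2)\cdots d\rho(u_n).
\end{aligned}\tag{2}
$$
Cauchy's formula $|A_u|=\frac12\int|u\cdot v|\,dS_A(v)$ and Fubini's theorem give
$$\int|A_u|\,d\rho(u)=nV_1(A,K).\tag{3}$$
Finally, every continuous function $\phi$ on $S^{n-1}$ satisfies
$$\int\Big(\int\phi\,dS_{K_u}\Big)d\rho(u)=(n-1)\int\phi\,dS_K.\tag{4}$$

To check (4), put $A=K+\varepsilon C$ in (3), where $C$ is a convex body. Both sides are polynomials in $\varepsilon\ge0$. The linear coefficient on the left is $\iint h_C\,dS_{K_u}\,d\rho(u)$. On the right it is $n(n-1)V_1(K,C)=(n-1)\int h_C\,dS_K$. This proves (4) for support functions, whose differences are dense in $C(S^{n-1})$.

## 3. Proof of Theorem A

Put
$$I(K,L)=\int h_K\log\frac{h_L}{h_K}\,dS_K.$$
Then (LM) reads $I(K,L)\ge|K|\log(|L|/|K|)$.

### The inequality

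We use induction on $n$. If $n=1$, then $K=[-a,a]$, $L=[-b,b]$ and $S_K=\delta_1+\delta_{-1}$. Both sides equal $2a\log(b/a)$.

Let $n\ge2$, and let $\rho$ generate $K$. The function
$$f(u)=\frac{|K_u|}{|L_u|}$$
is positive, even and continuous. **Let $Z$ be the zonoid generated by $f\,d\rho$.**

*Upper bound for $|Z|$.* Applying (3) to $Z$ and then to $K$ gives
$$V_1(L,Z)=\frac1n\int|L_u|\,f(u)\,d\rho(u)=\frac1n\int|K_u|\,d\rho(u)=|K|.$$
Hence, by (1),
$$|L|^{n-1}|Z|\le|K|^n.\tag{5}$$

*Lower bound for $|Z|$.* Let $(U_1,\dots,U_n)$ have density $|\det(u_1,\dots,u_n)|/(n!\,|K|)$ with respect to $\rho^{\otimes n}$. By (2), this is a probability density, each $U_i$ has law $\frac{|K_u|}{n|K|}\,d\rho(u)$, and
$$\frac{|Z|}{|K|}=\mathbb E\big[f(U_1)\cdots f(U_n)\big].$$
Jensen's inequality gives
$$\log\frac{|Z|}{|K|}\ \ge\ \sum_{i=1}^n\mathbb E\log f(U_i)=\frac1{|K|}\int|K_u|\log\frac{|K_u|}{|L_u|}\,d\rho(u).\tag{6}$$

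*Conclusion.* Each $K_u$ is a zonoid, and on $u^\perp$ we have $h_{K_u}=h_K$ and $h_{L_u}=h_L$. Using (4), the induction hypothesis, (6) and (5), in that order,
$$
\begin{aligned}
(n-1)\,I(K,L)&=\int I(K_u,L_u)\,d\rho(u)\\
&\ge\int|K_u|\log\frac{|L_u|}{|K_u|}\,d\rho(u)\\
&\ge|K|\log\frac{|K|}{|Z|}\\
&\ge(n-1)\,|K|\log\frac{|L|}{|K|}.
\end{aligned}
$$
This proves (LM).

### Equality implies dilated direct summands

Equality in (LM) forces equality in (5) and (6). Equality in (5) gives $L=\lambda Z$ for some $\lambda>0$. Equality in (6) says that $f(U_1)\cdots f(U_n)$ is almost surely constant. Every basis of $\mathbb R^n$ contained in $\operatorname{supp}\rho$ lies in the support of the law of $(U_1,\dots,U_n)$. Since $f$ is continuous, the product $f(u_1)\cdots f(u_n)$ has the same value on all such bases.

Fix one such basis $e_1,\dots,e_n$. Let $c_1,\dots,c_m$ be the distinct values among the $f(e_i)$, and set
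$$E_j=\operatorname{span}\{e_i:\ f(e_i)=c_j\},$$
so that $\mathbb R^n=E_1\oplus\dots\oplus E_m$.

Let $u=\sum_i a_ie_i\in\operatorname{supp}\rho$. Whenever $a_i\ne0$, replacing $e_i$ by $u$ gives another such basis, so $f(u)=f(e_i)$. Thus $u$ lies in a single $E_j$, and $f(u)=c_j$.

Let $C_j\subset E_j$ be the zonoid generated by the restriction of $\rho$ to $E_j$. Then
$$K=\sum_jC_j,\qquad L=\lambda Z=\sum_j\lambda c_j\,C_j,$$
as required.

### Dilated direct summands imply equality

This is a routine computation. Let $K=\sum C_j$ and $L=\sum c_jC_j$, and put $d_j=\dim E_j$.

If $x=\sum x_j\in\partial K$ with $x_j\in C_j$, then some $x_j$ lies on the relative boundary of $C_j$. Extending a supporting functional of $C_j$ at $x_j$ by zero on the other subspaces gives an outer normal of $K$ at $x$ that is orthogonal to every $E_i$ with $i\ne j$. Almost every boundary point has a unique outer unit normal. So for $S_K$-almost every $v$, exactly one of the numbers $h_{C_j}(v)$ is nonzero. Also,
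$$\int h_{C_j}\,dS_K=\frac{d}{d\varepsilon}\Big|_{0^+}|K+\varepsilon C_j|=d_j|K|.$$
Therefore
$$I(K,L)=\sum_j\log c_j\int h_{C_j}\,dS_K=|K|\sum_jd_j\log c_j=|K|\log\frac{|L|}{|K|}.\qquad\blacksquare$$

**Remark.** Neither (5) nor (6) uses the symmetry of $L$. Together they show that every convex body $L$ satisfies
$$\int|K_u|\log\frac{|L_u|}{|K_u|}\,d\rho(u)\ \ge\ (n-1)|K|\log\frac{|L|}{|K|}.$$
When $K$ is the unit cube, this is the Loomis–Whitney inequality. In the proof of (LM), symmetry of $L$ is needed only in dimension one.

## 4. Proof of Theorem B

We use two more classical facts.

- **Minkowski's existence theorem** [12, §§8.1–8.2], which is already needed to define $\widetilde K_t$. A finite even measure on $S^{n-1}$ that is not concentrated on a great subsphere is the surface area measure of a unique body in $\mathcal K_e^n$.
- **Aleksandrov's lemma** [12, §7.5]. If $g$ is positive and continuous on $S^{n-1}$ and $W=\{x: x\cdot v\le g(v)\text{ for all }v\}$, then $h_W\le g$, with equality $S_W$-almost everywhere.

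For $K,L\in\mathcal K_e^n$, **define $M=M(K,L)\in\mathcal K_e^n$ by**
$$dS_M=\frac{h_K}{h_L}\,dS_K.$$
This body exists because the density is positive, even and continuous. By construction $V_1(M,L)=|K|$, so (1) gives
$$|M|^{n-1}|L|\le|K|^n,\tag{7}$$
with equality if and only if $M$ is a dilate of $L$.

For a pair $(K_0,K_1)$, put
$$G=|K_0|^{1-t}|K_1|^t,\qquad \alpha=\frac{|K_t|}{G},\qquad \beta=\frac{|\widetilde K_t|}{G}.$$
The inequalities in (i), (ii) and (iii) are $\alpha\ge1$, $\beta\le1$ and $\beta\le\alpha$.

**(i)$\Rightarrow$(iii)$\Rightarrow$(ii).** This is the easy direction, and we follow [11]. If $\beta>0$, then (1) and Hölder's inequality give
$$|\widetilde K_t|^{\frac{n-1}n}|K_t|^{\frac1n}\le V_1(\widetilde K_t,K_t)\le\frac1n\int(h_{K_0}\varphi_0)^{1-t}(h_{K_1}\varphi_1)^t\,d\mu\le G.$$
So in all cases
$$\alpha\beta^{n-1}\le1.\tag{8}$$
Thus $\alpha\ge1$ implies $\beta\le1\le\alpha$, and $\beta\le\alpha$ implies $\beta^n\le1$.

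**(ii)$\Rightarrow$(i).** Given $K_0,K_1$, let $M_i=M(K_t,K_i)$ for $i=0,1$. By Aleksandrov's lemma,
$$\Big(\frac{h_{K_t}}{h_{K_0}}\Big)^{1-t}\Big(\frac{h_{K_t}}{h_{K_1}}\Big)^{t}=1\qquad S_{K_t}\text{-almost everywhere}.$$
Hence the log-Blaschke combination of $M_0$ and $M_1$ is $K_t$ itself. Applying (ii) to $(M_0,M_1)$, and then (7), we get
$$|K_t|^{n-1}G\ \le\ \big(|M_0|^{n-1}|K_0|\big)^{1-t}\big(|M_1|^{n-1}|K_1|\big)^{t}\ \le\ |K_t|^n.\tag{9}$$
So $G\le|K_t|$, which is (i).

**Equality cases.** Assume (i)–(iii). Since $\beta\le1\le\alpha$, it suffices to show that $\alpha=1$ if and only if $\beta=1$.

If $\beta=1$, then (8) gives $\alpha=1$.

If $\alpha=1$, both inequalities in (9) are equalities. The first says that $\beta=1$ for the pair $(M_0,M_1)$. The second says that each $M_i$ is a dilate of $K_i$. Replacing $K_i$ by $a_iK_i$ dilates $\widetilde K_t$ by $a_0^{1-t}a_1^t$, and so leaves $\beta$ unchanged. Hence $\beta=1$ for $(K_0,K_1)$. $\blacksquare$

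## 5. Two further results of Xi

The other two results announced in the abstract of [11] follow quickly. The first is [11, Theorem 3.1], whose forward part is due to [3].

**Corollary.** *For $n=2$, statements (i)–(iii) hold. In each, equality holds if and only if $K_0$ and $K_1$ are dilates or are parallelograms with parallel sides.*

*Proof.* Every body in $\mathcal K_e^2$ is a zonoid [12, §3.5]. By Aleksandrov's lemma and Theorem A,
$$0=(1-t)\,I(K_t,K_0)+t\,I(K_t,K_1)\ \ge\ |K_t|\log\frac{G}{|K_t|}.$$
This is (i).

If equality holds, then both pairs $(K_t,K_0)$ and $(K_t,K_1)$ have dilated direct summands. In the plane, this means being dilates or being parallelograms with parallel sides. That is an equivalence relation, so it also holds for $(K_0,K_1)$.

Conversely, equality is clear for dilates. Suppose $K_0=C_1+C_2$ and $K_1=c_1C_1+c_2C_2$ for segments $C_1,C_2$. The constraints at the four side normals give $K_t\subset c_1^tC_1+c_2^tC_2$, a parallelogram of area $G$. So equality holds in (i).

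Theorem B now gives (ii), (iii) and their equality cases. $\blacksquare$

The second is the reverse-to-forward principle for (LM) [11, Lemma 4.1]. We did not need it above, but it too can be proved without a minimizer.

**Proposition.** *Let $n\ge2$ and $K\in\mathcal K_e^n$. Suppose that*
$$\int\log\frac{dS_M}{dS_K}\,dV_K\le(n-1)\int\log\frac{h_M}{h_K}\,dV_K$$
*for every $M\in\mathcal K_e^n$ such that $S_M$ and $S_K$ are mutually absolutely continuous. Then (LM) holds for $K$ and every $L\in\mathcal K_e^n$.*

*Proof.* Let $M=M(K,L)$ and $\varphi=dS_M/dS_K=h_K/h_L$. Let $\mathbb E$ denote integration against the probability measure $V_K/|K|$. Then $\mathbb E[\varphi\,h_M/h_K]=|M|/|K|$. The hypothesis, Jensen's inequality and (7) give
$$n\,\mathbb E\log\varphi\ \le\ (n-1)\,\mathbb E\log\frac{\varphi\,h_M}{h_K}\ \le\ (n-1)\log\frac{|M|}{|K|}\ \le\ \log\frac{|K|}{|L|}.$$
This is (LM). $\blacksquare$

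## References

1. K. Ball, *Shadows of convex bodies*, Trans. Amer. Math. Soc. 327 (1991), 891–901.
2. F. Barthe, *On a reverse form of the Brascamp–Lieb inequality*, Invent. Math. 134 (1998), 335–361.
3. K. J. Böröczky, E. Lutwak, D. Yang and G. Zhang, *The log-Brunn–Minkowski inequality*, Adv. Math. 231 (2012), 1974–1997.
4. K. J. Böröczky, E. Lutwak, D. Yang and G. Zhang, *The logarithmic Minkowski problem*, J. Amer. Math. Soc. 26 (2013), 831–852.
5. R. van Handel, *The local logarithmic Brunn–Minkowski inequality for zonoids*, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2327, Springer, 2023; arXiv:2202.09429.
6. A. V. Kolesnikov and E. Milman, *Local $L^p$-Brunn–Minkowski inequalities for $p<1$*, Mem. Amer. Math. Soc. 277 (2022), no. 1360.
7. Y. Liu, Q. Sun and G. Xiong, *The centered logarithmic Brunn–Minkowski inequality*, arXiv:2610.10152.
8. E. Lutwak, D. Yang and G. Zhang, *Volume inequalities for subspaces of $L_p$*, J. Differential Geom. 68 (2004), 159–184.
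9. E. Milman, *Centro-affine differential geometry and the log-Minkowski problem*, arXiv:2104.12408.
10. OpenAI, *The logarithmic Brunn–Minkowski conjecture*, preprint, September 23, 2026, github.com/openai/math.
11. D. Xi, *The Reverse-log-Brunn–Minkowski inequality*, arXiv:2307.04266.
12. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd expanded ed., Cambridge University Press, 2014.
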